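\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bS}{\mathbf S}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\ball}{\mathbb B}
\DeclareMathOperator{\rank}{rank}

\title{Exact identifiability and minimax rates in Probabilistic Principal Component Analysis with Missing Not At Random data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
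Sportisse, Boyer and Josse proved that probabilistic principal component analysis (PPCA) is identifiable when each Missing Not At Random (MNAR) variable is masked according to its own value, through a known link function. They also introduced a much larger class of mechanisms, which may depend arbitrarily on all variables except a few \emph{pivots}. We settle identifiability in this larger class, assuming that complete rows have positive probability. If the missingness indicators are conditionally independent, one pivot is generically enough, whatever the rank, the dimension and the unknown noise level. If they interact up to order $k$, the model is identifiable if and only if any $k$ columns of a certain block of the precision matrix are linearly independent. When this fails, we describe the identified set exactly. We then determine the minimax rates. For a generic model of rank $r$, with $s$ observed pivots, $d$ MNAR variables and conditionally independent indicators whose probabilities are locally $\beta$-H\"older, the rate for the covariance matrix is $(\log n)^{-\beta(s+1)/2}$ if $1\le s<\min(r,d)$, and $n^{-1/2}$ if $s\geq\min(r,d)$. In the second case an explicit estimator attains it at any noise level, with no assumption of smoothness or conditional independence.
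\end{abstract}

\section{Introduction}

Data are Missing Not At Random (MNAR) when the probability that an entry is missing depends on unobserved values \cite{rubin}. The first question is then whether the observed data determine the parameters at all. Even for one Gaussian variable with a logistic mechanism, the answer can be negative \cite{miao}.

Many positive results concern \emph{self-masking}, where the missingness of a variable depends on its own value and on no other incomplete variable. This case has been studied for Gaussian and linear models \cite{brown,tang,mohan}, for Gaussian vectors with known censoring sets \cite{bdgw}, and nonparametrically under completeness conditions \cite{li}. The opposite restriction, that a variable does not affect its own missingness, also gives identifiability \cite{sadinle,malinsky,nabi,xie}. A Gaussian law can moreover be recovered from the tails of the complete cases, under a condition on the mechanism \cite{morikawa}.

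To let the mechanism depend on all incomplete variables at once, one usually relies on \emph{shadow variables}, which are excluded from the mechanism \cite{tang,dh,guo}. For an incomplete vector, Yang, Wang and Ding \cite{yang} obtain identifiability when the shadow variable is complete for the whole vector. In a Gaussian model this calls for as many shadow variables as incomplete ones. Li and Shao \cite{lishao} use a shadow variable with parametric response probabilities.

Our starting point is the work of Sportisse, Boyer and Josse \cite{sbj} on PPCA \cite{tipping}. Their Proposition~1 proves identifiability for self-masked mechanisms $F_m(\phi_m^0+\phi_m^1Y_m)$, with known links $F_m$ and conditionally independent indicators; the loadings are recovered when the noise level is known. For estimation they allow a general mechanism, which depends on everything but $r$ shadow variables, called pivots, where $r$ is the rank. Identifiability is not established for that mechanism. Their consistency results assume that certain complete-case coefficients can be consistently estimated and, for second moments, that the noise level tends to zero.

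\paragraph{Contributions.} We study the general mechanism, with any number of pivots and a fixed, unknown noise level.
\begin{itemize}
\item We give necessary and sufficient conditions for the identifiability of the mean, the noise level and the loadings, at every parameter value and for every order of interaction between the indicators (Theorem~\ref{thm:id}). Under conditional independence one pivot generically suffices, even if it has missing values itself.
\item With $r$ observed pivots whose loadings have full rank, we give closed-form root-$n$ estimators of the noise level and the covariance matrix, valid for all mechanisms (Proposition~\ref{prop:closed}).
\item We find the minimax rates when the mechanism is locally smooth (Theorem~\ref{thm:rate}). They are either parametric or an explicit power of $\log n$. In particular, $r$ pivots generically do not give a polynomial rate for the mean once more than $r$ variables are MNAR.
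\end{itemize}

Several tools are borrowed. Regressing pivots on incomplete variables among complete cases goes back to \cite{brown,tang,mohan}. Recovering the law of a pattern by an integral equation is the method of \cite{dh,yang}, and the factorization of the mechanism is the odds-ratio one used in \cite{malinsky,li}. Logarithmic rates are classical in Gaussian deconvolution \cite{carroll,fan} and arise in other MNAR models \cite{ma}. Our lower bound uses products of small perturbations, in the spirit of \cite{robins}.

\section{PPCA with pivot variables: what is identifiable}

\paragraph{Setting.} The $n$ rows of the data matrix are independent copies of
\[
Y=\alpha+B^TW+\epsilon\in\R^p,\qquad W\sim\mathcal N(0,\Id_r),\quad \epsilon\sim\mathcal N(0,\sigma^2\Id_p),
\]
where $W$ and $\epsilon$ are independent, $\sigma^2>0$, and $B\in\R^{r\times p}$ has rank $r$, with $1\le r<p$. Put $\Sigma=B^TB+\sigma^2\Id$, $K=\Sigma^{-1}$ and $\theta=(\alpha,\Sigma)$, and let $\Theta_r$ be the set of these $\theta$. The matrix $\Sigma$ determines $\sigma^2$, $r$ and $B^TB$. It thus determines $B$ up to an orthogonal transformation of the latent variables, which is the most that complete data can give. We write $B_J$ for the columns of $B$ indexed by $J$.

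The variables in a set $M$ of size $d\geq1$ may be missing, and those in $O=M^c$ are always observed. Let $\bS\subset M$ be the random set of missing entries of a row, so that we observe $(\bS,Y_{\bS^c})$. The pivots form a known set $J$ of size $s<p$, which may intersect $M$. Put $X=Y_{J^c}$ and $p'=p-s$. A \emph{mechanism} is a family of measurable functions $\pi=(\pi_S)_{S\subset M}$ such that
\begin{equation}\label{eq:mech}
\PP(\bS=S\mid Y)=\pi_S(X),\qquad \PP(\bS=\emptyset)>0 .
\end{equation}

\begin{Def}[Order of a mechanism]
For $1\le k<d$, let $\cP_k$ be the set of mechanisms such that, at every $x$ with $\pi_\emptyset(x)>0$, there are numbers $o_T(x)\geq0$ with
\begin{equation}\label{eq:order}
\pi_S(x)=\pi_\emptyset(x)\prod_{T\subset S,\ 1\le|T|\le k}o_T(x)\qquad\text{for all }S\subset M.
\end{equation}
Let $\cP_d$ be the set of all mechanisms.
\end{Def}

The class $\cP_1$ contains all mechanisms whose indicators are independent given $Y$. Each indicator may depend arbitrarily on all of $X$. The class $\cP_2$ contains Ising models for the mask whose fields and couplings are arbitrary functions of $X$. All our negative results use only mechanisms under which the indicators split into conditionally independent blocks of size at most $k$.

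\paragraph{Identifiability.} Two parameters $\theta,\theta'$ are \emph{confounded} in $\cP_k$ if $(\theta,\pi)$ and $(\theta',\pi')$ give the same observed law for some $\pi,\pi'\in\cP_k$. A quantity is \emph{identifiable at $\theta$} if it has the same value at every $\theta'\in\Theta_r$ confounded with $\theta$.

The answer involves three objects. The first is the Kruskal rank \cite{kruskal}
\[
\kappa=\kappa(\theta)=\max\{t\le d:\ \text{any $t$ columns of $K_{JM}$ are linearly independent}\}.
\]
The second is
\[
\Phi(\theta)=(K_{J\cdot},\,K_{J\cdot}\alpha,\,\alpha_O,\,\Sigma_{OO}),
\]
which encodes the law of $Y_J$ given $X$ and the law of $Y_O$. The third is the subspace $H\subset\R^p$ spanned by the columns of $\Id_{\cdot O}$ and $K_{\cdot J}$. Its dimension is $p-d+\rank K_{JM}$.

\begin{theorem}\label{thm:id}
Let $\theta\in\Theta_r$ and $1\le k\le d$.
\begin{enumerate}[label=(\roman*)]
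\item If $k\le\kappa(\theta)$, no other nondegenerate Gaussian law is confounded with $\theta$ in $\cP_k$. Hence $\alpha$, $\Sigma$, $\sigma^2$ and $r$ are determined by the observed law. So is $\pi$, almost everywhere on $\{\pi_\emptyset>0\}$.
\item If $k>\kappa(\theta)$, then $\theta'$ is confounded with $\theta$ in $\cP_k$ if and only if $\Phi(\theta')=\Phi(\theta)$. In this case, at $\theta$:
\begin{enumerate}[label=(\alph*)]
\item $\alpha$ is not identifiable;
\item $\sigma^2$ is identifiable if and only if $\dim H>r$;
\item $\Sigma$ is identifiable if and only if $\dim H>r$ and $\rank B_J=r$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:id}. For $k=1$, the condition in (i) says that each non-pivot variable of $M$ has a nonzero partial correlation with some pivot. One pivot can meet it for all variables, and without a pivot it always fails.

\begin{remark}[The self-masked case]
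The proof of (i) applies to any Gaussian vector. In the setting of \cite[Proposition~1]{sbj}, let $Y_m$ be self-masked and let $Y_j$ be missing completely at random, with $\Sigma_{jm}\neq0$; the proof in \cite{sbj} uses this nondegeneracy too. Applying (i) to $(Y_j,Y_m)$ with $J=\{j\}$ identifies the law of $Y_m$, and then its response probability. Dividing the observed density of a pair by the two response probabilities gives the Gaussian density of the pair on a set of positive measure. This recovers the identifiability of $(\alpha,\Sigma)$ and of the mechanism, without link functions, in line with \cite{brown,li}.
\end{remark}

\section{Estimators and their optimal rates}

In this section the pivots are observed, that is $J\subset O$, and $s\ge1$. Let $f$ be the density of $X$, and put $q_S=f\pi_S$. By \eqref{eq:mech},
\begin{equation}\label{eq:reg}
Y_J=a+AX+\eta,\qquad \eta\sim\mathcal N(0,V)\ \text{independent of }(X,\bS),
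\end{equation}
with $V=K_{JJ}^{-1}$, $A=-VK_{JJ^c}$ and $a=VK_{J\cdot}\alpha$.

\subsection{A small example: two MNAR variables and one pivot}

Take $p=3$, $r=2$, $M=\{1,2\}$ and $J=\{3\}$. The two indicators are conditionally independent, and each depends on $(Y_1,Y_2)$. Complete rows give $q_\emptyset$ and the regression $Y_3=a+A_1Y_1+A_2Y_2+\eta$. In a row where only $Y_1$ is missing, $(Y_3-a-A_2Y_2)/A_1$ is a measurement of $Y_1$ with known Gaussian noise. Deconvolution therefore gives $q_{\{1\}}$, and likewise $q_{\{2\}}$. Rows with two missing entries cannot be decoded. They are not needed, because conditional independence gives
\[
f=(q_\emptyset+q_{\{1\}})(q_\emptyset+q_{\{2\}})/q_\emptyset\qquad\text{on }\{q_\emptyset>0\}.
\]

This formula also suggests the rate. Deconvolution resolves frequencies up to $N\asymp\sqrt{\log n}$. A $\beta$-smooth function can oscillate at that frequency with amplitude $N^{-\beta}$. Such an oscillation averages out, but a product of two does not, so one expects an error of order $N^{-2\beta}=(\log n)^{-\beta}$. Theorem~\ref{thm:rate} confirms this.

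\subsection{Root-$n$ estimation of the noise level and the loadings}

For $J_0\subset J$, put $P=(\Id_{\cdot O},K_{\cdot J_0})$. Since $\Sigma K=\Id$, the quantities
\begin{equation}\label{eq:P}
P,\qquad P^T\Sigma P=\begin{pmatrix}\Sigma_{OO}&\Id_{OJ_0}\\ \Id_{J_0O}&K_{J_0J_0}\end{pmatrix},\qquad P^T\alpha=\begin{pmatrix}\alpha_O\\ K_{J_0\cdot}\alpha\end{pmatrix}
\end{equation}
are functions of $\Phi(\theta)$. This leads to the following procedure.
\begin{enumerate}
\item Estimate $(a,A,V)$ by least squares on the complete rows, and deduce $\hat K_{J\cdot}$ and an estimate of $K_{J\cdot}\alpha$. Estimate $(\alpha_O,\Sigma_{OO})$ empirically. Plug these into \eqref{eq:P}.
\item Let $\hat\sigma^2$ be the smallest root $\lambda$ of $\det(\widehat{P^T\Sigma P}-\lambda\hat P^T\hat P)=0$.
\item Put $\hat\Lambda_{J\cdot}=\hat\sigma^{-2}\Id_{J\cdot}-\hat K_{J\cdot}$ and
$\hat\Sigma=\big(\hat\sigma^{-2}\Id-\hat\Lambda_{J\cdot}^T\,[\hat\Lambda_{JJ}]_r^+\,\hat\Lambda_{J\cdot}\big)^{-1}$.
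Here $[\,\cdot\,]_r^+$ is the pseudo-inverse of the best rank-$r$ approximation.
\end{enumerate}

\begin{prop}\label{prop:closed}
Let $\theta_0\in\Theta_r$ and $\pi_0>0$. The following bounds hold uniformly over $\theta$ near $\theta_0$ and over all mechanisms with $\PP(\bS=\emptyset)\geq\pi_0$. The rank conditions are imposed at $\theta_0$.
\begin{enumerate}[label=(\roman*)]
\item If $\rank K_{MJ_0}=|J_0|>r-|O|$, then $\hat\sigma^2-\sigma^2=O_P(n^{-1/2})$. Such a set $J_0$ exists whenever $\dim H>r$.
\item If moreover $\rank B_J=r$, then $\hat\Sigma-\Sigma=O_P(n^{-1/2})$.
\item If $\kappa=d$, take $J_0=J$. Solving \eqref{eq:P} for $(\alpha,\Sigma)$ by least squares gives an error $O_P(n^{-1/2})$.
\end{enumerate}
\end{prop}

The proof is in Appendix~\ref{app:est}. With the $r$ pivots of \cite{sbj} and $B_J$ invertible, one may take $J_0=\{j\}$ for any pivot $j$ with $K_{Mj}\ne0$. The loadings are then read from the spectral decomposition of $\hat\Sigma-\hat\sigma^2\Id$.

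\subsection{Consistency and minimax rates in the remaining cases}

Identifiability from a single pivot comes with a consistent estimator.

\begin{prop}\label{prop:cons}
There is an estimator of $(\alpha,\Sigma)$ that is consistent at every $(\theta,\pi)$ with $\kappa(\theta)\geq1$ and $\pi\in\cP_1$.
\end{prop}

The proof is also in Appendix~\ref{app:est}. A rate requires some regularity. Fix an open ball $\ball\subset\R^{p'}$ and $\beta>0$. Let $\cP_k(\beta,L)$ be the set of $\pi\in\cP_k$ such that every $\log\pi_S$ has $\beta$-H\"older norm at most $L$ on $\ball$. No regularity is imposed outside $\ball$.

We say that a quantity has \emph{minimax rate} $\delta_n$ on a class if two things hold. First, some estimator has error $O_P(\delta_n)$ uniformly on the class. Second, for some $c>0$ and all large $n$, every estimator has error at least $c\delta_n$ with probability at least $c$ somewhere in the class.

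\begin{theorem}\label{thm:rate}
Let $\theta_0\in\Theta_r$ and $1\le k\le\kappa$, where $\kappa$, $B$ and $H$ are evaluated at $\theta_0$. Put
\[
\nu=\lfloor\kappa/k\rfloor+1,\qquad \delta_n=(\log n)^{-\beta\nu/2}.
\]
For every sufficiently small compact neighbourhood $\Theta$ of $\theta_0$ in $\Theta_r$ and every sufficiently large $L$, the minimax rates on $\Theta\times\cP_k(\beta,L)$ are as follows. If $\kappa=d$, the rate is $n^{-1/2}$ for $\alpha$, $\Sigma$ and $\sigma^2$. If $\kappa<d$, then:
\begin{enumerate}[label=(\alph*)]
\item the rate for $\alpha$ is $\delta_n$;
\item the rate for $\sigma^2$ is $n^{-1/2}$ if $\dim H>r$, and $\delta_n$ if $H\cap\ker B=\{0\}$;
\item the rate for $\Sigma$ is $n^{-1/2}$ if $\rank B_J=r$, and $\delta_n$ otherwise.
\end{enumerate}
\end{theorem}

The upper bounds are proved in Appendix~\ref{app:upper} and the lower bounds in Appendix~\ref{app:lower}. For generic loadings, the two theorems reduce to counting (Appendix~\ref{app:gen}).

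\begin{cor}\label{cor:gen}
Let $J\subset O$ and $t=\min(s,r)$. For every $\sigma^2>0$ and Lebesgue-almost every $B$, the following holds.
\begin{center}
\begin{tabular}{lll}
\toprule
 & identifiable in $\cP_k$ if and only if & rate $n^{-1/2}$ if and only if\\
\midrule
$\alpha$ & $t\geq k$ & $t\geq d$\\
$\Sigma$ & $s\geq\min(k,r)$ & $s\geq\min(d,r)$\\
$\sigma^2$ & $t\geq k$ or $p-d+t>r$ & $t\geq d$ or $p-d+t>r$\\
\bottomrule
\end{tabular}
\end{center}
Whenever a quantity in the table is identifiable and its rate is not $n^{-1/2}$, its rate is $(\log n)^{-\beta(\lfloor t/k\rfloor+1)/2}$.
\end{cor}

In particular, take $r$ pivots and $d>r$. Under \eqref{eq:mech} alone, no estimator of the mean is consistent. Under conditional independence and smoothness, the best rate is $(\log n)^{-\beta(r+1)/2}$. The hypothesis on complete-case coefficients in \cite{sbj} is therefore a substantial restriction.

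\section*{Conclusion}

The number of pivots needed to identify PPCA is governed by the order of interaction between the missingness indicators. Polynomial rates are governed by the rank and the number of incomplete variables, and they generally need more pivots.

The results assume that $J$ is known and that complete rows have positive probability. The rates are for fixed $p$ and observed pivots. For $\sigma^2$ in the non-generic case $\dim H\le r$, $H\cap\ker B\neq\{0\}$, we prove only the upper bound $\delta_n$. The estimator attaining $\delta_n$ is a minimum distance estimator, and we make no claim about its computational cost.

\appendix

\section{Proof of Theorem \ref{thm:id}}\label{app:id}

Equation \eqref{eq:reg} does not require $J\subset O$. It shows that $(Y,\bS)$ has density $q_S(x)\varphi(y)$, where $x=y_{J^c}$ and $\varphi(y)$ is the $\mathcal N(0,V)$ density at $y_J-a-Ax$. Note that
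\begin{equation}\label{eq:ker}
K_{J\cdot}u=0\iff u_J=Au_{J^c},
\end{equation}
and that $\varphi$ is constant in every such direction $u$. Primes refer to $(\theta',\pi')$. We write $\cF q(\xi)=\int e^{i\xi^Tx}q(x)\,dx$.

Given $\bS=\emptyset$, the vector $X$ has a density and $Y_J\mid X\sim\mathcal N(a+AX,V)$. The observed law therefore determines $(a,A,V)$, or equivalently $(K_{J\cdot},K_{J\cdot}\alpha)$. It also determines the law of $Y_O$. Hence confounded parameters always have the same $\Phi$.

\subsection{The case $k\le\kappa$}

Let $R\subset M$ with $|R|\le\kappa$. By \eqref{eq:reg}, for $t\in\R^p$,
\begin{equation}\label{eq:cf}
\mathbb E\big[e^{it^TY}\one_{\bS=R}\big]=\exp\big(it_J^Ta-t_J^TVt_J/2\big)\,\cF q_R(t_{J^c}+A^Tt_J).
\end{equation}
If $t_R=0$, the left side is determined by the observed law. The map $t\mapsto t_{J^c}+A^Tt_J$ sends $\{t_R=0\}$ onto $\R^{p'}$. Indeed, suppose $v$ is orthogonal to its image, and define $u$ by $u_{J^c}=v$ and $u_J=Av$. Then $u$ is supported in $R$, and $K_{J\cdot}u=0$ by \eqref{eq:ker}. Since $|R|\le\kappa$, we get $u=0$.

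Thus, if $(\theta,\pi)$ and $(\theta',\pi')$ have the same observed law, then $q_R=q'_R$ almost everywhere for $|R|\le k$.

We claim that $q_S=q_S'$ almost everywhere on $\{q_\emptyset>0\}$, for every $S$. If $k=d$, this is already proved. Otherwise, fix $x$ with $q_\emptyset(x)>0$ and use \eqref{eq:order}. If $q_R(x)=0$ for some $R\subset S$ with $|R|\le k$, then $q_S(x)=0$. If not, the factors $o_T(x)$ with $T\subset S$ are positive and are determined recursively by these $q_R(x)$. In both cases $q_S(x)$ is determined, which proves the claim.

Summing over $S$ gives $f=f'$ on a set of positive measure. Since $\log(f/f')$ is a polynomial, $f=f'$ everywhere. Together with $(a,A,V)$, this gives $\theta=\theta'$, and $\pi_S=q_S/f$ gives the statement on $\pi$.

\subsection{The identified set when $k>\kappa$}

Since $\kappa<d$, we can fix a vector $u$ such that
\begin{equation}\label{eq:u}
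K_{J\cdot}u=0,\qquad \cC:=\operatorname{supp}u\subset M,\qquad |\cC|=\kappa+1 .
\end{equation}
Put $v=u_{J^c}$, which is nonzero by \eqref{eq:ker}. We shall use the following observation.
\begin{quote}
$(\ast)$ If an integrable function $\gamma$ on $\R^{p'}$ has integral zero on each line parallel to $v$, then $\gamma(x)\varphi(y)$ has zero marginal on the coordinates $\cC^c$, and hence on $O$.
\end{quote}
It holds because $\gamma\varphi$ has integral zero on each line parallel to $u$, and $u$ is supported in $\cC$.

Let $\Phi(\theta')=\Phi(\theta)$, so that $\varphi$ is common to the two models. Write $x=w+zv$ with $w\perp v$. Define $\zeta(w)$ and $\zeta'(w)$ by
\[
\int_{-\infty}^{\zeta(w)}f(w+zv)\,dz=\int_{-\infty}^{\zeta'(w)}f'(w+zv)\,dz=\frac12\min\Big(\int_\R f(w+zv)\,dz,\int_\R f'(w+zv)\,dz\Big).
\]
Put $E=\{z\le\zeta(w)\}$, $E'=\{z\le\zeta'(w)\}$ and $g=2^{-|\cC|}\min(f,f')\one_{E\cap E'}$.

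Define $\pi$ as follows. If $x\notin E$, then $\bS=M$. If $x\in E$, each $R\subsetneq\cC$ has probability $g(x)/f(x)$, and $\cC$ has the remaining probability. Define $\pi'$ in the same way from $f'$ and $E'$.

Given $x$, the indicators outside $\cC$ are deterministic. Wherever $g>0$, all subsets of $\cC$ have positive probability. As $|\cC|\le k$ and $\int g>0$, both mechanisms belong to $\cP_k$.

The patterns $R\subsetneq\cC$ have density $g\varphi$ in both models. On the pattern $\cC$, the densities differ by $\gamma\varphi$, with $\gamma=f\one_E-f'\one_{E'}$. By $(\ast)$, this difference is not seen in the observed law. On the pattern $M$, they differ by $(f-f'-\gamma)\varphi$. This has zero marginal on $O$, by $(\ast)$ and because $Y_O$ has the same law in both models. (If $\cC=M$, the last two differences are added.) Thus $\theta$ and $\theta'$ are confounded.

\subsection{Which quantities are determined by $\Phi$}\label{app:paths}

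\paragraph{The mean.} The path
\begin{equation}\label{eq:path1}
\theta_\tau=(\alpha+\tau u,\Sigma)
\end{equation}
keeps $\Phi$ fixed. This proves (a).

\paragraph{The noise level.} By \eqref{eq:P} with $J_0=J$, $\Phi$ determines $H$ and the quadratic form $z^T\Sigma z$ on $H$. If $\dim H>r$, then $H$ meets $\ker B$ nontrivially, so
\begin{equation}\label{eq:ray}
\sigma^2=\min\{z^T\Sigma z:\ z\in H,\ |z|=1\}.
\end{equation}
The same holds for every $\theta'\in\Theta_r$ with the same $\Phi$, so $\sigma^2$ is identifiable.

If $\dim H\le r$, let the columns of $Q\in\R^{p\times r}$ be a basis of a subspace containing $H$. For $0<\tau<\sigma^2$, put $G_\tau=B^TB+\tau\Id$ and
\begin{equation}\label{eq:path2}
\theta_\tau=(\alpha,\Sigma_\tau),\qquad \Sigma_\tau=G_\tau Q(Q^TG_\tau Q)^{-1}Q^TG_\tau+(\sigma^2-\tau)\Id .
\end{equation}
Then $\theta_\tau\in\Theta_r$ has noise level $\sigma^2-\tau$, and $\Sigma_\tau Q=\Sigma Q$. Hence $(\Sigma_\tau)_{\cdot O}=\Sigma_{\cdot O}$ and $\Sigma_\tau K_{\cdot J}=\Id_{\cdot J}$, so $\Phi$ is unchanged. This proves (b).

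For later use, note that if $H\cap\ker B=\{0\}$, we can choose $Q$ with $BQ$ invertible. The path \eqref{eq:path2} is then smooth at $\tau=0$, and $\Sigma_0=\Sigma$.

\paragraph{The covariance matrix.} Put $\Gamma=BB^T+\sigma^2\Id_r$. The Woodbury identity gives
\begin{equation}\label{eq:wood}
\Lambda:=\sigma^{-2}\Id-K=\sigma^{-2}B^T\Gamma^{-1}B,\qquad BK=\Gamma^{-1}B .
\end{equation}
Suppose that $\dim H>r$ and $\rank B_J=r$. Then $\Phi$ determines $\sigma^2$, and hence $\Lambda_{J\cdot}$. The positive semidefinite matrix $\Lambda$ has the same rank $r$ as its block $\Lambda_{JJ}$, so
\begin{equation}\label{eq:nys}
\Lambda=\Lambda_{J\cdot}^T\Lambda_{JJ}^+\Lambda_{J\cdot}.
\end{equation}
The same holds for any $\theta'\in\Theta_r$ with the same $\Phi$, so $\Sigma$ is identifiable.

If $\dim H\le r$, then $\Sigma$ is not identifiable by (b). If $\rank B_J<r$, then \eqref{eq:wood} provides $w\in\R^r\setminus\{0\}$ with $w^TBK_{\cdot J}=0$. Put
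\begin{equation}\label{eq:path3}
\theta_\tau=(\alpha,\Sigma_\tau),\qquad \Sigma_\tau=(B+\tau wu^T)^T(B+\tau wu^T)+\sigma^2\Id .
\end{equation}
For small $\tau$, this belongs to $\Theta_r$. The difference
\[
\Sigma_\tau-\Sigma=\tau(B^Twu^T+uw^TB)+\tau^2|w|^2uu^T
\]
annihilates $K_{\cdot J}$ and vanishes on $\cC^c\times\cC^c$, so $\Phi$ is unchanged. Its first-order term is nonzero, because $B^Tw\ne0$ and $u\neq0$. This proves (c). \qed

\section{Proofs of Propositions \ref{prop:closed} and \ref{prop:cons}}\label{app:est}

In this appendix, bounds are uniform over $\theta$ in a small compact neighbourhood of $\theta_0$ and over mechanisms with $\PP(\bS=\emptyset)\geq\pi_0$.

\begin{proof}[Proof of Proposition \ref{prop:closed}]
Put $\tilde X=(1,X^T)^T$. There is $c>0$ such that $\PP(|z^T\tilde X|\le c)\le\pi_0/2$ for all unit vectors $z$. Hence
\[
\mathbb E[\one_{\bS=\emptyset}\tilde X\tilde X^T]\succeq \tfrac12c^2\pi_0\,\Id .
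\]
The noise $\eta$ is independent of $(X,\bS)$, and all moments are bounded. By Chebyshev's inequality, least squares estimates $(a,A,V)$ with error $O_P(n^{-1/2})$. The same then holds for $\Phi(\theta)$. It remains to check that each estimator is a locally Lipschitz function of the estimate of $\Phi$, and is exact at $\Phi(\theta)$.

In (i), $P$ has full column rank larger than $r$. So \eqref{eq:ray} holds with the range of $P$ in place of $H$. The minimum is the smallest eigenvalue of $(P^TP)^{-1/2}P^T\Sigma P(P^TP)^{-1/2}$, which is locally Lipschitz. In (ii), use \eqref{eq:nys} and the smoothness of $[\,\cdot\,]_r^+$ near a matrix of rank $r$. In (iii), $P$ has rank $p$, so the linear equations \eqref{eq:P} have a unique solution, which depends smoothly on $\Phi$.
\end{proof}

For a function of $\xi$, let $\|\cdot\|_N$ be its $L^2$ norm on $\{|\xi|\le N\}$.

\begin{lem}[Deconvolution]\label{lem:dec}
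Let $R\subset M$ with $|R|\le\kappa(\theta_0)$. There are an estimator $\hat F_R$ and a constant $C_0$ such that, for any sequence $N\geq1$,
\[
\|\hat F_R-\cF q_R\|_N=O_P(n^{-1/2}e^{C_0N^2}).
\]
\end{lem}

\begin{proof}
The matrix $A_{\cdot R}=-VK_{JR}$ has full column rank. For $\xi\in\R^{p'}$, define $t$ by
\[
t_J=A_{\cdot R}(A_{\cdot R}^TA_{\cdot R})^{-1}\xi_R,\qquad t_{J^c}=\xi-A^Tt_J,
\]
with $t_J=0$ if $R=\emptyset$. Then $t_R=0$. Define $\hat t$ likewise from $\hat A$. Following \eqref{eq:cf}, put
\[
\hat F_R(\xi)=\exp\big(-i\hat t_J^T\hat a+\hat t_J^T\hat V\hat t_J/2\big)\,\frac1n\sum_{l=1}^ne^{i\hat t^TY^{(l)}}\one_{\bS^{(l)}=R},
\]
where the superscript $l$ indexes the rows.

Uniformly for $|\xi|\le N$, we have $|t|\le CN$ and $|\hat t-t|=O_P(Nn^{-1/2})$. Replacing $\hat t$ by $t$ changes the average by at most $|\hat t-t|\,n^{-1}\sum_l|Y^{(l)}|$. After this replacement, the average has mean \eqref{eq:cf} and variance at most $1/n$. The exponential prefactor is $O_P(e^{CN^2})$ and is estimated with error $O_P(n^{-1/2}e^{CN^2})$. Integrating over $|\xi|\le N$ gives the result.
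\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cons}]
Take $N=(\log n)^{1/4}$. For $|R|\le1$, let $\hat q_R$ be the real part of the inverse Fourier transform of $\hat F_R\one_{|\xi|\le N}$. By Lemma~\ref{lem:dec} and Plancherel's theorem, $\hat q_R\to q_R$ in $L^2$, in probability.

On $\{q_\emptyset>0\}$ we have $f=q_\emptyset\prod_{m\in M}(1+q_{\{m\}}/q_\emptyset)$. Let $\hat f$ be the plug-in version, set to zero where $\hat q_\emptyset\le0$. For a Gaussian density $f'$, put
\[
D_n(f')=\int\min(1,\hat q_\emptyset^+)\min(1,|\hat f-f'|)\,e^{-|x|^2}dx,
\]
and define $D(f')$ likewise from $q_\emptyset$ and $f$. Dominated convergence along subsequences gives $\sup_{f'}|D_n(f')-D(f')|\to0$ in probability. Since $D(f)=0$, a $1/n$-minimizer $f_n$ of $D_n$ satisfies $D(f_n)\to0$ in probability.

Now consider any deterministic sequence with $D(f_n)\to0$. Every subsequence has a further subsequence along which $\log f_n\to\log f$ almost everywhere on $\{q_\emptyset>0\}$. A set of positive measure contains finitely many points whose values determine a quadratic polynomial. So the mean and covariance of $f_n$ converge to those of $X$. Combining them with $(\hat a,\hat A,\hat V)$ through \eqref{eq:reg} gives the estimator.
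\end{proof}

\section{Proof of Theorem \ref{thm:rate}: upper bounds}\label{app:upper}

On $\Theta\times\cP_k(\beta,L)$, the probability of a complete row is bounded below. The bounds $n^{-1/2}$ thus follow from Proposition~\ref{prop:closed}. For (c), note that $\rank B_J=r$ and $\kappa\geq1$ imply $\dim H\geq s+1>r$. The bounds $\delta_n$ rest on the following lemma.

\begin{lem}[Stability]\label{lem:stab}
Let $k\le\kappa<d$, and let $(\theta,\pi)$ and $(\theta',\pi')$ belong to $\Theta\times\cP_k(\beta,L)$. Suppose that $N$ is large and that
\[
\|\cF(q_R-q_R')\|_N\le N^{-\beta\nu-p'}\qquad\text{for all }|R|\le\kappa.
\]
Then the means and covariance matrices of $f$ and $f'$ differ by $O(N^{-\beta\nu})$, uniformly over the class.
\end{lem}

\begin{proof}
Let $\cK$ be an even real Schwartz function whose Fourier transform equals $1$ near $0$ and vanishes for $|\xi|\geq1/2$. It has integral one, and all its other moments vanish. Put $\cK_N(x)=N^{p'}\cK(Nx)$. Let $\ball_2\Subset\ball_1\Subset\ball$ be concentric balls.

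\emph{Step 1: what the hypothesis controls.} Let $\psi$ be smooth and supported in $\ball$, with each derivative uniformly bounded. Then, for all $x_0$ and $|R|\le\kappa$,
\begin{equation}\label{eq:test}
\int\cK_N(x-x_0)\psi(x)(q_R-q'_R)(x)\,dx=O(N^{-\beta\nu}).
\end{equation}
To see this, apply Plancherel's theorem. The function $\cK_N(\cdot-x_0)\psi$ has $L^2$ norm $O(N^{p'/2})$, which handles the frequencies $|\xi|\le N$. Its Fourier transform is the convolution of the rapidly decreasing function $\cF\psi$ with a bounded function supported in $\{|\xi|\le N/2\}$. Its $L^2$ norm on $\{|\xi|>N\}$ is therefore smaller than any power of $1/N$. Finally, $\|q_R-q_R'\|_2\le\|f\|_2+\|f'\|_2$ is bounded.

\emph{Step 2: a first approximation.} Take $\psi\in C_c^\infty(\ball)$ equal to $1$ on $\ball_1$. The function $\psi q_R$ has bounded $\beta$-H\"older norm on $\R^{p'}$, so $\cK_N*(\psi q_R)-\psi q_R=O(N^{-\beta})$. The same holds for $q_R'$. By \eqref{eq:test}, $q_R-q_R'=O(N^{-\beta})$ on $\ball_1$ for $|R|\le\kappa$.

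All $q_S$ are bounded below on $\ball$. By \eqref{eq:order} and M\"obius inversion,
\[
\log q_S=\sum_{T\subset S,\ |T|\le k}\lambda_T,\qquad \lambda_T=\sum_{R\subset T}(-1)^{|T\setminus R|}\log q_R .
\]
The $\lambda_T$ have bounded H\"older norm. Since $k\le\kappa$, we also have $\lambda_T-\lambda_T'=O(N^{-\beta})$ on $\ball_1$.

Fix $x_0\in\ball_2$. Let $\ell_T$ be the Taylor polynomial of $\lambda_T$ at $x_0$, of degree $\lceil\beta\rceil-1$. Put $e_T=\lambda_T-\ell_T$ and $e_T'=\lambda'_T-\ell_T$, with the same polynomial in both. On $\ball_1$,
\begin{equation}\label{eq:e}
|e_T|+|e_T'|\le C\omega,\qquad \omega(x)=|x-x_0|^\beta+N^{-\beta}.
\end{equation}

\emph{Step 3: extrapolation from small patterns.} Fix $S\subset M$, and fix $\chi\in C_c^\infty(\ball_1)$ equal to $1$ on $\ball_2$. For $R\subset S$, put $\ell^R=\sum_{T\subset R,|T|\le k}\ell_T$. Consider the signed measure
\[
\mu(dx)=\cK_N(x-x_0)\chi(x)e^{\ell^S(x)}\,dx .
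\]
Its total mass is $q_S(x_0)+O(1/N)$, and $\int\omega^i\,d|\mu|=O(N^{-\beta i})$ for each $i\geq0$. For $z=(z_T)_{T\subset S,|T|\le k}$ with entries in $[0,1]$, define
\[
\Psi(z)=\int\exp\Big(\sum_Tz_Te_T\Big)d\mu .
\]
By \eqref{eq:e}, $\Psi=q_S(x_0)+o(1)$ is bounded away from $0$ and $\infty$. Its derivatives of order $i$ are $O(N^{-\beta i})$. By the chain rule, the derivatives of order $\nu$ of $\log\Psi$ are $O(N^{-\beta\nu})$. Thus $\log\Psi$ is a polynomial of degree at most $\nu-1$, up to an error $O(N^{-\beta\nu})$.

For $R\subset S$, evaluate $\Psi$ at $z_T=\one_{T\subset R}=\prod_{m\in T}\one_{m\in R}$. The value is
\[
Z_R=\int\cK_N(x-x_0)\,\chi(x)e^{\ell^S(x)-\ell^R(x)}\,q_R(x)\,dx .
\]
Define $Z'_R$ with $q'_R$ in place of $q_R$. The same argument applies to it, with $e'_T$ in place of $e_T$. Therefore
\[
\log Z_R-\log Z_R'=\Pi(R)+O(N^{-\beta\nu}),
\]
where $\Pi$ is a multilinear polynomial in $(\one_{m\in R})_{m\in S}$, of degree at most $k(\nu-1)\le\kappa$.

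By \eqref{eq:test}, $\Pi(R)=O(N^{-\beta\nu})$ for $|R|\le\kappa$. These values determine the coefficients of $\Pi$ by M\"obius inversion, so $\Pi(S)=O(N^{-\beta\nu})$ as well. Hence
\[
Z_S-Z_S'=\int\cK_N(x-x_0)\chi(x)(q_S-q'_S)(x)\,dx=O(N^{-\beta\nu}).
\]

\emph{Step 4: conclusion.} Sum the last display over $S$. The function $\chi(f-f')$ has bounded derivatives of every order, so $f(x_0)-f'(x_0)=O(N^{-\beta\nu})$. Thus the quadratic polynomial $\log(f/f')$ is $O(N^{-\beta\nu})$ on $\ball_2$. So are its coefficients, which proves the lemma.
\end{proof}

Now take $N^2=(\log n)/(4C_0)$. Let $(\theta',\pi')\in\Theta\times\cP_k(\beta,L)$ minimize
\[
\max_{|R|\le\kappa}\|\hat F_R-\cF q'_R\|_N
\]
up to $1/n$. This choice can be made measurably, from a countable subset whose functions $(q_R')_R$ are dense in $L^2$. By Lemma~\ref{lem:dec} and the triangle inequality, $\|\cF(q_R-q'_R)\|_N=O_P(n^{-1/4})$. The hypothesis of Lemma~\ref{lem:stab} thus holds with probability tending to one, uniformly.

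The mean and covariance of $X$ are therefore estimated with error $O_P(N^{-\beta\nu})=O_P(\delta_n)$. Combining them with $(\hat a,\hat A,\hat V)$ gives the same rate for $\alpha$ and $\Sigma$. It also holds for $\sigma^2$, the smallest eigenvalue of $\Sigma$. \qed

\section{Proof of Theorem \ref{thm:rate}: lower bounds}\label{app:lower}

We use Le Cam's two-point bound. If two mixtures of laws of the sample are at total variation distance at most $1/2$, and the target equals $\psi_0$ under the first and $\psi_1$ under the second, then any estimator errs by at least $|\psi_0-\psi_1|/2$ with probability at least $1/4$ under one of the laws.

For the bounds $n^{-1/2}$, erase each entry of $M$ independently with probability $1/2$, and shift $\alpha$ or $\sigma^2$ by $cn^{-1/2}$. The Kullback--Leibler divergence is $O(c^2)$ even for the complete sample, which gives the claim.

The bounds $\delta_n$ follow from the next lemma, applied to the paths \eqref{eq:path1}, \eqref{eq:path2} and \eqref{eq:path3}. Along these paths, $\alpha$, $\sigma^2$ and $\Sigma$ respectively move by at least $c\tau$.

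\begin{lem}\label{lem:low}
Let $k\le\kappa<d$, and let $(\theta_\tau)_{\tau\geq0}$ be a smooth path in $\Theta_r$, starting at $\theta_0$, along which $\Phi$ is constant. For $L$ large enough, there are $\tau\asymp\delta_n$ and two priors on $\cP_k(\beta,L)$ such that the resulting laws of the sample under $\theta_0$ and $\theta_\tau$ are at total variation distance $o(1)$.
\end{lem}

\subsection{An algebraic construction}

Write $[\nu]=\{1,\dots,\nu\}$, and let $\langle\cdot\rangle$ be the average over $t\in[0,2\pi]$.

\begin{lem}\label{lem:gad}
Let $\nu\geq2$ and $\varepsilon>0$. There are functions $P_b,P_b'$ of $(\varrho,t)$, for $b\in[\nu]$, such that
\begin{equation}\label{eq:gad}
\prod_{b\in[\nu]}P_b=\varrho\prod_{b\in[\nu]}P'_b,\qquad
\Big\langle\prod_{b\in T}P_b\Big\rangle=\varrho\Big\langle\prod_{b\in T}P'_b\Big\rangle\quad\text{for }\emptyset\ne T\subset[\nu].
\end{equation}
Each of them is a product of factors of the form
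\begin{equation}\label{eq:fac}
1+\varepsilon\cos(lt)\qquad\text{or}\qquad 1+(\varrho-1)(2/\varepsilon)^i\cos(l_1t)\cdots\cos(l_it),\quad 0\le i<\nu .
\end{equation}
The number of factors and the integers $l,l_1,\dots,l_i$ depend only on $\nu$.
\end{lem}

\begin{proof}
We first work with independent uniform phases $t_{I,b}$, for $\emptyset\neq I\subset[\nu]$ and $b\in I^-:=I\setminus\{\max I\}$. Put
\[
U_{I,b}=1+\varepsilon\cos t_{I,b}\quad(b\in I^-),\qquad
U_{I,\max I}=1+(\varrho-1)(2/\varepsilon)^{|I|-1}\prod_{b\in I^-}\cos t_{I,b}.
\]
The product of the $U_{I,b}$ over $b\in I'$ has mean $1$ if $I'\subsetneq I$, and mean $\varrho$ if $I'=I$. Different sets $I$ use independent phases.

Let $U^{\rm odd}_b$ be the product of the $U_{I,b}$ over the sets $I\ni b$ of odd size, and define $U^{\rm even}_b$ likewise. Put
\[
P_b=U_b^{\rm odd},\quad P_b'=U_b^{\rm even}\quad(b\geq2),\qquad
P_1=\varrho\,U_1^{\rm odd}\prod_{b\in[\nu]}U_b^{\rm even},\quad P_1'=U_1^{\rm even}\prod_{b\in[\nu]}U_b^{\rm odd}.
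\]
The first identity in \eqref{eq:gad} is immediate. A nonempty set $T$ has $2^{|T|-1}$ subsets of odd size and $2^{|T|-1}-1$ nonempty subsets of even size. Hence the means of $\prod_{b\in T}P_b$ and $\prod_{b\in T}P'_b$ are $\varrho^j$ and $\varrho^{j-1}$, with $j=2^{|T|-1}+2^{\nu-1}\one_{1\in T}$. This gives the second identity.

Finally, replace the phases by $t,3t,9t,\dots$. Each $U_{I,b}$ occurs at most once in each product, so each phase has trigonometric degree at most $2$. A nontrivial combination of distinct powers of $3$ with coefficients in $\{-2,\dots,2\}$ is nonzero. The means are therefore unchanged.
\end{proof}

\subsection{Proof of Lemma \ref{lem:low}}

Take $u$, $v$ and $\cC$ as in \eqref{eq:u}. Since $\nu=\lceil(\kappa+1)/k\rceil\geq2$, we can split $\cC$ into nonempty blocks $\cC_1,\dots,\cC_\nu$ of size at most $k$. Put
\[
N=C_1\sqrt{\log n},\qquad \varepsilon=N^{-\beta},\qquad \tau=\varepsilon^\nu,
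\]
where $C_1$ is a large constant. Let $f$ and $f'$ be the densities of $X$ under $\theta_0$ and $\theta_\tau$, and put $\varrho=f'/f$. Then $\log\varrho$ is a quadratic polynomial with coefficients $O(\tau)$.

We generate the mask in two stages. First, the row is assigned a \emph{state}. In state $T\subset[\nu]$, the blocks $\cC_b$ with $b\notin T$ are hidden, and nothing else. In state $\star$, all of $M$ is hidden. Second, each remaining entry of $M$ is erased independently with probability $1/2$. The second stage is the same in both models and cannot increase the total variation distance, so we omit it when bounding that distance. Let $h_T,h_\star$ and $h'_T,h'_\star$ be the joint densities of $X$ and the state in the two models.

\paragraph{The mechanisms on $\ball$.} Evaluate the functions of Lemma~\ref{lem:gad} at $\varrho=\varrho(x)$ and $t=N\sum_{m\in\cC}x_m$. Put $g(x)=c_0e^{-|x|^2}$, with $c_0\le1/2$ a small constant. For $x\in\ball$, include each $b$ in the state $T$ independently, with probability $gP_b$ in the first model and $gP'_b$ in the second.

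On $\ball$, the function $\varrho-1$ and all its derivatives are $O(\varepsilon^\nu)$. So each factor in \eqref{eq:fac} is $1+O(\varepsilon)$, and its derivatives of order $j$ are $O(\varepsilon N^j)$. Since $\varepsilon N^\beta=1$, its $\beta$-H\"older norm is bounded. Hence $gP_b$ and $gP_b'$ take values in a fixed compact subinterval of $(0,1)$ and have bounded H\"older norm on $\ball$.

After the second stage, the blocks $\cC_b$ and the single entries of $M\setminus\cC$ are masked independently, and all patterns have probability bounded below. Thus \eqref{eq:order} holds on $\ball$, and the $\log\pi_S$ and $\log\pi'_S$ have H\"older norm bounded independently of $n$.

\paragraph{Their difference.} On all of $\R^{p'}$, define $\Delta_\emptyset=0$ and
\[
\Delta_T=g^{|T|}f\Big(\prod_{b\in T}P_b-\varrho\prod_{b\in T}P'_b\Big)\quad(T\neq\emptyset),\qquad
D_T=\sum_{T'\supset T}(-1)^{|T'\setminus T|}\Delta_{T'} .
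\]
Note that $\sum_TD_T=0$, and that $D_{[\nu]}=0$ by \eqref{eq:gad}. Fix $z_0$ such that $\ball+z_0v$ is disjoint from $\ball$, and put
\[
\gamma(x)=\big((f-f')\one_\ball\big)(x)-\big((f-f')\one_\ball\big)(x-z_0v).
\]
By inclusion--exclusion, the following identities hold on $\ball$:
\begin{equation}\label{eq:diff}
h_T-h'_T=D_T\ \ (T\ne\emptyset),\qquad h_\emptyset-h'_\emptyset=D_\emptyset+\gamma,\qquad h_\star-h'_\star=f-f'-\gamma .
\end{equation}

\paragraph{The mechanisms outside $\ball$.} We have $|\varrho-1|\le C\tau(1+|x|^2)e^{C\tau|x|^2}$. Each factor in \eqref{eq:fac} is therefore at most $C(1+|x|^2)e^{C\tau|x|^2}$ in absolute value. It follows that $\sum_T|D_T|\le\frac12\min(f,f')$ everywhere, if $c_0$ is small and $n$ is large. Also $|\gamma|\le\frac12\min(f,f')$, since $\gamma$ is $O(\tau)$ and is supported in a fixed bounded set.

Outside $\ball$ we may thus define $h_T$ and $h'_T$ as the positive and negative parts of the difference prescribed in \eqref{eq:diff}, and give the remaining mass to $\star$. Then \eqref{eq:diff} holds on all of $\R^{p'}$.

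\paragraph{The observed laws are close.} The terms $\gamma$ and $f-f'-\gamma$ in \eqref{eq:diff} do not affect the observed law. This follows from $(\ast)$ and from the equality of the laws of $Y_O$.

Now consider $D_T$ with $T\ne[\nu]$. Some coordinate $m\in\cC$ is hidden in state $T$. By the second identity in \eqref{eq:gad}, $D_T$ is a linear combination of a bounded number of terms
\[
g(x)^jf(x)\varrho(x)^i\exp\Big(\mathrm i\,lN\sum_{m'\in\cC}x_{m'}\Big),\qquad l\in\mathbb Z\setminus\{0\},
\]
with $i,j$ bounded and coefficients $O(N^C)$. For large $n$, the function $g^jf\varrho^i\varphi$ is a Gaussian function of $y$ with bounded integral, and its precision in the coordinate $x_m$ is bounded above. Integrating over $x_m$ against $e^{\mathrm i lNx_m}$ multiplies the modulus of its marginal by at most $e^{-cN^2}$.

The observed laws of one row are therefore within $O(N^Ce^{-cN^2})$ in total variation. This is $o(1/n)$ if $C_1$ is large. So the laws of the two samples are within $o(1)$.

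\paragraph{Restoring conditional independence.} Outside $\ball$, the blocks are not yet masked independently. Partition $\ball^c$ into cells of volume at most $n^{-3}$, and attach to each cell an independent uniform random variable. At a point $x\notin\ball$, define the state by applying the quantile function of its conditional law to the variable of the cell containing $x$.

For each realization of these variables, the state outside $\ball$ is a deterministic function of $x$. The indicators are then conditionally independent there, and the mechanism belongs to $\cP_k(\beta,L)$. This defines the two priors.

If no two rows fall in the same cell, their states have the same joint conditional law as before. Two rows share a cell with probability $O(n^2\cdot n^{-3})$. Each mixture is thus within $O(1/n)$ of the corresponding product law, which proves the lemma. \qed

\section{Proof of Corollary \ref{cor:gen}}\label{app:gen}

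Put $t'=\min(s,r,d)$. By \eqref{eq:wood}, $K_{JM}=-\sigma^{-2}B_J^T\Gamma^{-1}B_M$ has rank at most $t'$. Its minors are rational functions of $B$ on $\R^{r\times p}$, so each of them vanishes either identically or on a null set.

Given $t'$ variables $m_1,\dots,m_{t'}\in M$, choose distinct pivots $j_1,\dots,j_{t'}$. Give $j_i$ and $m_i$ the $i$th basis vector as loading, and set all other loadings to zero. The corresponding minor is nonzero. Hence, for almost every $B$,
\[
\kappa=\rank K_{JM}=t',\qquad \rank B_J=t,\qquad \dim H=p-d+t'.
\]

It remains to check that $H\cap\ker B=\{0\}$ for almost every $B$ when $p-d+t'\le r$. By \eqref{eq:wood}, the image of $H$ under $B$ is spanned by the columns of $B_O$ and $\Gamma^{-1}B_J$. As before, it suffices to find one $B$ for which this span has dimension $p-d+t'$.

Take orthonormal vectors $(e_o)_{o\in O}$ and $e'_1,\dots,e'_{t'}$. Give $o\in O$ the loading $e_o$, give $m_i$ the loading $e_{j_i}+e_i'$, and set the other loadings to zero. Then $\Gamma^{-1}e_{j_i}$ lies in the span of $e_{j_i}$ and $e_i'$, and has a nonzero component on $e'_i$. So the span has the required dimension.

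The table now follows from Theorems~\ref{thm:id} and~\ref{thm:rate}, together with Proposition~\ref{prop:closed} for the root-$n$ cases with $k>\kappa$. \qed

\end{document}
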